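\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]

\newcommand{\CC}{\mathbf C}
\newcommand{\Sinf}{\mathbf S^\infty}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathcal K}
\newcommand{\beats}{\vartriangleright}

\title{\sc Reaching Rationalizable Stability in Matching with Externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nicol\`o, Salmaso and Saulle proved that every marriage market with
externalities has a conjecture-rationalizable stable matching. We strengthen
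their theorem in three ways. First, such a matching can be found in polynomial
time, for arbitrary preferences accessed only through comparisons. This holds
although, with $n$ agents on each side, testing a given matching requires
$\Omega(n!)$ comparisons. Second, a simple learning process produces such a
matching in all but $O(n^3)$ periods, and this order is attained. Third,
existence extends beyond marriage. A family of permitted coalitions guarantees
existence under all externalities if and only if it is normal. In many-to-many
markets, existence holds when preferences are substitutable under every
conjecture, a condition that leaves agents of capacity one unrestricted.
Substitutability for each fixed behavior of the others does not suffice.

\bigskip
\noindent\textbf{Keywords:} Matching, Externalities, Rationalizability,
Learning, Computation.\\
\textbf{JEL Codes:} C63, C78, D62, D83
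\end{abstract}

\begin{quote}
\footnotesize\itshape Experience is by industry achieved\\
And perfected by the swift course of time.

\hfill\upshape The Two Gentlemen of Verona, Act 1, Scene 3 (W. Shakespeare)
\end{quote}

\section{Introduction}

\subsection*{Motivation \& Results}

\textsc{Proteus is sent away from Verona} because his father believes that
judgment comes from experience. An agent in a matching market with
externalities has reason to agree. To assess a new partner, she must foresee
how everybody else would be matched, and the possibilities are far too many to
inspect one at a time.

\citet{NSS}, henceforth NSS, propose that she consider only the conjectures
that survive iterated elimination. They call a matching
conjecture-rationalizable stable if no agent or pair gains from a deviation
under every surviving conjecture. Their Theorem~1 states that such a matching
exists in every one-to-one two-sided market. The proof performs the whole
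elimination and then selects each agent's worst surviving conjecture for each
partner. Both operations range over factorially many matchings. NSS leave open
whether a market can reach their solution by learning from observation, and
whether existence extends to many-to-one markets.

Our main result, Theorem~\ref{thm:main}, is an existence theorem that needs
neither operation. Each agent holds one conjecture per potential partner. In a
trial phase, she repeatedly replaces it by an outcome of the residual market.
Afterwards the market is run period after period, and she revises a conjecture
only when the realized matching disappoints her. Let $L$ be the number of
comparisons between partners that externalities can affect. Then \emph{at most
$L$ of the realized matchings fail to be conjecture-rationalizable stable},
whatever the initial conjectures and whichever stable mechanism is used. The
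theorem applies to any market whose counterparts without externalities can
always be cleared.

In a marriage market with $n$ agents on each side, $L\le n^3+n^2$. This gives a
polynomial-time algorithm with no restriction on preferences
(Theorem~\ref{thm:poly}). The cubic order is exact, both for the depth of the
elimination and for the number of unstable periods (Theorem~\ref{thm:cubic}).
No implementation of the original proof can be efficient, because the worst
surviving conjectures decide which matchings are stable, and that decision
requires $\Omega(n!)$ comparisons (Theorem~\ref{thm:lower}).

We then take up the two kinds of blocking that NSS suggest for larger markets.
For blocking by coalitions, we identify exactly the families of coalitions for
which existence holds (Theorem~\ref{thm:normal}). For blocking by pairs, we
prove existence in many-to-many markets under a substitutability condition that
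is vacuous in the marriage case (Theorem~\ref{thm:many}).

\subsection*{Related Work}

The solution concept, the elimination procedure and their basic monotonicity
properties are due to NSS. The device of ranking partners by worst conjectures
and solving the resulting market without externalities goes back to
\citet{ST}. \citet{Hafalir} obtains existence by adding stable matchings of
such auxiliary markets to the agents' conjectures, and \citet{DS} carry this
idea to dynamic markets. Our market phase is an enlargement of the same kind.
It also recalls the individual learning model of \citet{SV}, in which
experience leads to maxmin choices. The new step is a counting argument
(Lemma~\ref{lem:count}) that produces a stable matching after polynomially many
periods, without waiting for the conjectures to settle.

The trial phase adapts the principle that iterated best responses become
rationalizable \citep{MR}, which \citet{WKBJ} use algorithmically. The closest
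non-cooperative analogue of the dominance relation of NSS is the minimax
domination of \citet{HP}.

\citet{Branzei} study computation when externalities are additive. We assume no
functional form. \citet{CTM} study roommates with externalities and prudent
expectations, and show that paths to stability need not exist. In our process
conjectures move together with the matching. \citet{PY} prove existence in
many-to-many markets for a different stability notion, under conditions that
restrict externalities even for agents of capacity one. Finally, \citet{BGV}
show that normality characterizes the families of coalitions with a nonempty
core in characteristic function games. Theorem~\ref{thm:normal} shows that the
boundary is the same under externalities and rationalizable conjectures.

\subsection*{A motivating example}

\begin{example}[The gentlemen learn]\label{ex:verona}
We borrow the preferences of Example~2 in NSS. Silvia marries Valentine
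(matching $V$), marries Proteus ($P$), or stays single ($O$). Valentine ranks
$P\succ V\succ O$. Proteus and Silvia rank $V\succ P\succ O$. Each man must
conjecture what happens if he stays single, and NSS show that every conjecture
is rationalizable.

Suppose each man expects that his friend would marry Silvia. Both then choose
to stay single, and the outcome is $O$, which is unstable. So holding
rationalizable conjectures is not enough. Further reasoning does not help
either. If each man works out what his friend would now do, both come to expect
$O$ and both wish to marry. One more round of reasoning restores the original
expectations, and the cycle repeats.

Memory breaks the cycle. Once $O$ has occurred, let both men retain it as their
conjecture. Both court Silvia, who chooses Valentine. The matching $V$ is
stable, and the conjecture that deters Valentine from leaving is the
disappointment he has just lived through.
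\end{example}

\section{Setup}

A \textbf{game} consists of a finite set $N$ of agents, a finite set $\MM$ of
matchings, and the following data.

\paragraph*{Positions and preferences.}
A matching $\mu$ gives agent $i$ a \textbf{position} $\mu(i)$ in a finite set
$\PP_i$. A position may be a partner, a set of partners or a coalition. We write
$\MM(i,x)=\{\mu:\mu(i)=x\}$ and assume that this set is nonempty for every
$x\in\PP_i$. Agent $i$ has a complete and transitive preference $\succsim_i$
on $\MM$.

\paragraph*{Deviations.}
A \textbf{deviation} $d$ specifies a nonempty set $N(d)$ of agents and a
position $d_k\in\PP_k$ for each $k\in N(d)$. At each matching $\mu$, a set
$D(\mu)$ of deviations is available. For each agent $i$, a subset
$D_{-i}(\mu)\subseteq D(\mu)$ describes the deviations available to the
residual market when $i$'s position is held fixed.

In a \textbf{marriage game}, $N=A\cup B$ with $A\cap B=\emptyset$, and $\MM$ is
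the set of one-to-one matchings between $A$ and $B$. The position of $i$ is her
partner, or $i$ herself if she is single. In a deviation, one agent becomes
single or a pair $(a,b)\in A\times B$ marries. All deviations are always
available, and $D_{-i}(\mu)$ consists of those involving neither $i$ nor
$\mu(i)$.

\paragraph*{Conjectures.}
A \textbf{system of conjectures} $\CC$ assigns a set
$\CC(i,x)\subseteq\MM(i,x)$ to each $i\in N$ and $x\in\PP_i$. It is
\textbf{non-degenerate} if all these sets are nonempty. Inclusions between
systems are componentwise. We write $y\beats_k^{\CC}x$ if $\nu\succ_k\nu'$ for
all $\nu\in\CC(k,y)$ and $\nu'\in\CC(k,x)$.

\begin{definition}[Stability]
A deviation $d\in D(\mu)$ \textbf{$\CC$-blocks} $\mu$ if $\nu\succ_k\mu$ for all
$k\in N(d)$ and $\nu\in\CC(k,d_k)$. A matching is \textbf{$\CC$-stable} if no
deviation $\CC$-blocks it.
\end{definition}

\begin{definition}[Rationalizable conjectures]
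A conjecture $\mu\in\MM(i,x)$ of agent $i$ is \textbf{$\CC$-dominated} if some
$d\in D_{-i}(\mu)$ satisfies $d_k\beats_k^{\CC}\mu(k)$ for all $k\in N(d)$. Let
$U(\CC)(i,x)$ be the set of her conjectures in $\MM(i,x)$ that are not
$\CC$-dominated. Set
\[
\CC^0(i,x)=\MM(i,x),\qquad \CC^{t+1}=U(\CC^t),\qquad
\CC^\infty=\bigcap_{t\ge0}\CC^t .
\]
Conjectures in $\CC^\infty$ are \textbf{rationalizable}. The
$\CC^\infty$-stable matchings are \textbf{conjecture-rationalizable stable},
and $\Sinf$ denotes the set of them.
\end{definition}

For marriage games these are exactly the definitions of NSS, once a residual
matching is identified with the full matching that it induces.

\paragraph*{Clearing.}
A \textbf{profile} $c$ selects one conjecture $c(i,x)\in\MM(i,x)$ for each $i$
and $x$. We also regard it as a system of singletons. A profile induces a market
without externalities, in which $i$ ranks positions $x$ and $y$ as she ranks
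$c(i,x)$ and $c(i,y)$. A matching $\mu$ \textbf{clears} $c$ if no $d\in D(\mu)$
satisfies
\[
c(k,d_k)\succ_k c(k,\mu(k))\qquad\text{for all }k\in N(d).
\]
Clearing compares a deviation with what the agents expect from their positions,
whereas stability compares it with what they actually get. Note that
$U(c)(i,x)$ consists of the matchings that clear the residual market when $i$
is held at $x$.

\begin{definition}[Solvability]
A game is \textbf{solvable} if, for every profile $c$, some matching clears $c$
and $U(c)$ is non-degenerate.
\end{definition}

Solvability concerns only markets without externalities. Every marriage game is
solvable: break ties in the induced rankings and apply deferred acceptance
\citep{GS} to the whole market and to each residual market.

\begin{definition}[Open comparisons]
An agent $i$ and an unordered pair of distinct positions $x,y\in\PP_i$ form an
\textbf{open comparison} if two profiles induce different rankings of $x$
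against $y$ for $i$. We denote by $L$ the number of open comparisons.
\end{definition}

Without externalities, $L=0$. In a marriage game with at most $n$ agents on
each side, $L\le 2n\binom{n+1}{2}=n^3+n^2$.

\section{Learning Conjecture-Rationalizable Stability}

\begin{definition}[The process]\label{def:process}
Fix a solvable game and an arbitrary initial profile.
\begin{description}
\item[Trial phase.] For at least $L+1$ rounds, replace the current profile $c$
by any profile contained in $U(c)$. Call the last profile $c^1$.
\item[Market phase.] In period $t=1,2,\dots$, any matching $\mu^t$ that clears
$c^t$ is realized. Conjectures are then updated by
\[
c^{t+1}(i,x)=
\begin{cases}
\mu^t&\text{if }x=\mu^t(i)\text{ and }c^t(i,x)\succ_i\mu^t,\\
c^t(i,x)&\text{otherwise.}
\end{cases}
\]
\end{description}
\end{definition}

Only an upper bound on $L$ is needed to run the process. The choice among
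clearing matchings may depend on history in any way. In a marriage game it can
be left to the agents: once ties are broken, randomly chosen blocking pairs
reach a clearing matching with probability one \citep{RV}.

Our main result follows. Proofs are in the Appendix.

\begin{theorem}[Existence and learning]\label{thm:main}
In every solvable game, $\Sinf\ne\emptyset$ and $\CC^\infty=\CC^{L+1}$.
Moreover, every run of the process has the following properties.
\begin{enumerate}
\item Every conjecture held in the market phase is rationalizable.
\item There are at most $L$ periods $t$ with $\mu^t\notin\Sinf$.
\item For each $T>L$, one of $\mu^1,\dots,\mu^T$ is $c^{T+1}$-stable, and every
$c^{T+1}$-stable matching belongs to $\Sinf$.
\item If the market retains $\mu^t$ whenever it clears $c^{t+1}$, then
$(\mu^t)$ is eventually constant and its limit belongs to $\Sinf$.
\end{enumerate}
\end{theorem}

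To see why part~2 holds, suppose that $\mu^t$ clears the market but is blocked.
Some member of the blocking deviation ranked her current position $x$ at least
as high as her position $y$ in the deviation. She has now seen an outcome at $x$
that is worse than every rationalizable outcome at $y$, so she will rank $y$
above $x$ forever. Each unstable period therefore settles an open comparison.

The agent cannot tell that this has happened, since she does not know
$\CC^\infty$. Part~3 removes the difficulty: a stable matching can be recognized
in hindsight from the recorded conjectures alone.

The matchings at which the market phase can rest are exactly those proposed by
NSS.

\begin{proposition}[Rest points]\label{prop:rest}
In a solvable game, $\mu\in\Sinf$ if and only if $\mu$ clears some profile
$c\subseteq\CC^\infty$ that is left unchanged when $\mu$ is realized.
\end{proposition}

\section{Computation in Marriage Games}

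Preferences over all matchings are too long to be listed. We therefore let an
algorithm access them through \textbf{comparisons}: it names an agent $i$ and
matchings $\mu,\nu$, and learns how $i$ ranks $\mu$ against $\nu$.

\begin{theorem}[Polynomial time]\label{thm:poly}
There is a deterministic algorithm that finds a member of $\Sinf$ in every
marriage game with at most $n$ agents on each side, using $O(n^5\log n)$
comparisons and $O(n^7)$ other operations.
\end{theorem}

Both cubic bounds supplied by Theorem~\ref{thm:main} have the right order.

\begin{theorem}[Tightness]\label{thm:cubic}
Let $m\ge3$. Among marriage games with $n=3m$ agents on each side, there are
\begin{enumerate}
\item a game in which some $\CC^{m^3-2}$-stable matching is not in $\Sinf$;
\item a game and a run of the process with $m^3$ periods in which
$\mu^t\notin\Sinf$.
\end{enumerate}
\end{theorem}

The next bounds apply to all algorithms.

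\begin{theorem}[Lower bounds]\label{thm:lower}
Consider randomized algorithms that are correct with probability at least $2/3$
on every marriage game with $n$ agents on each side. In the worst case,
\begin{enumerate}
\item finding a member of $\Sinf$ requires $\Omega(n^3)$ comparisons;
\item deciding whether a given matching is in $\Sinf$ requires $\Omega(n!)$
comparisons;
\item finding a Pareto efficient member of $\Sinf$ requires $\Omega(n!)$
comparisons.
\end{enumerate}
\end{theorem}

Without externalities, $O(n^2\log n)$ comparisons suffice to sort all
preference lists. Part~1 thus shows that externalities raise the cost of
stability, and Theorem~\ref{thm:poly} shows that they raise it only
polynomially. NSS prove that a Pareto efficient member of $\Sinf$ exists. By
part~3, that conclusion cannot be added to Theorem~\ref{thm:poly}.

\section{Applications: Coalitions and Many-to-Many Matching}

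\paragraph*{Blocking by coalitions.}
Let $\KK$ be a family of nonempty subsets of $N$ that contains all singletons.
In a \textbf{$\KK$-game}, a matching is a partition of $N$ into members of
$\KK$, and $\mu(i)$ is the member containing $i$. Each $K\in\KK$ defines a
deviation, available at every matching, in which all members of $K$ take the
position $K$. The set $D_{-i}(\mu)$ consists of the deviations by coalitions
disjoint from $\mu(i)$.

The \emph{intersection graph} of $\KK$ joins two coalitions when they have a
common member. The family is \textbf{normal} if this graph is perfect and every
pairwise intersecting subfamily has a common member. Singletons and mixed pairs
form a normal family, which gives marriage games. The connected subsets of a
tree form another.

\begin{theorem}[Exact range of existence]\label{thm:normal}
The following are equivalent.
\begin{enumerate}
\item $\KK$ is normal.
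\item Every $\KK$-game is solvable, so that Theorem~\ref{thm:main} applies.
\item Every $\KK$-game has $\Sinf\ne\emptyset$.
\end{enumerate}
\end{theorem}

Suppose, for instance, that a firm blocks together with its entire prospective
workforce, and that there are at least two firms and two workers. If a firm $f$
can hire two workers $v,w$, and $g$ is another firm, then $\{f,v,w\}$,
$\{g,v\}$ and $\{g,w\}$ violate normality. Under this kind of blocking,
existence for all preferences therefore holds exactly when every firm has a
single job.

\paragraph*{Blocking by pairs.}
In a \textbf{many-to-many game}, each $i\in A\cup B$ has a capacity $q_i\ge1$.
A matching is a set of links between $A$ and $B$ that respects capacities, and
$\mu(i)$ is the set of $i$'s partners. Two kinds of deviation are available at
$\mu$:
\begin{itemize}
\item one agent $i$ takes a position $d_i\subsetneq\mu(i)$, or the position
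$\emptyset$;
\item a pair $(a,b)\in A\times B$ takes positions within capacity such that
$b\in d_a\subseteq\mu(a)\cup\{b\}$ and $a\in d_b\subseteq\mu(b)\cup\{a\}$.
\end{itemize}
The set $D_{-i}(\mu)$ consists of the deviations involving neither $i$ nor any
of her partners. With unit capacities this is a marriage game.

Given a strict ranking of $\PP_i$, let $\mathrm{Ch}_i(X)$ be the best position
contained in a set $X$ of potential partners. The ranking is
\emph{substitutable} if $\mathrm{Ch}_i(X)\cap Y\subseteq\mathrm{Ch}_i(Y)$
whenever $Y\subseteq X$. We say that $i$'s preference is \textbf{substitutable
under every conjecture} if, for each profile, ties in her induced ranking can be
broken so that it is substitutable.

\begin{theorem}[Many-to-many existence]\label{thm:many}
A many-to-many game in which all preferences are substitutable under every
conjecture is solvable. Hence $\Sinf\ne\emptyset$, and all conclusions of
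Theorem~\ref{thm:main} hold.
\end{theorem}

Every preference of an agent with capacity one satisfies the hypothesis. The
theorem thus covers hospitals with classical substitutable preferences facing
doctors who care in any way about their spouses' jobs, their colleagues and the
rest of the matching.

\begin{remark}[Conjectures about colleagues]
Suppose doctors have capacity one and hospitals have responsive preferences
without externalities. One may then also require a doctor $w$ to expect rational
hiring from her own hospital. To do so, let $D_{-w}(\mu)$ contain all deviations
that do not involve $w$ and in which her hospital, if involved, retains her.
Holding $w$ at a hospital leaves a responsive market in which that hospital has
one job fewer. The game is still solvable, and Theorem~\ref{thm:main} applies to
this sharper notion too.
\end{remark}

It is not enough that preferences be substitutable when the links of the other
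agents are held fixed.

\begin{example}[Additive preferences without existence]\label{ex:additive}
Firm $f$ has capacity two. Firm $g$ and workers $v,w$ have capacity one. Writing
$[fv]$ for the indicator of the link between $f$ and $v$, and so on, let
\begin{align*}
u_f&=[fw]-[fv]-2[gv]-2[gw], & u_g&=2[gv]+[gw],\\
u_w&=4[gw]+2[fw]+[fv], & u_v&=2[fv]+[gv].
\end{align*}
The table covers all matchings. Its last column compares each deviator's current
utility with the lowest utility she can get in her new position.
\begin{center}
\begin{tabular}{l|l|l}
Matching & Deviation & Utilities\\\hline
$g$ vacant & $g$ hires $w$ & $g$: $0\to1$;\ \ $w$: at most $3\to4$\\
$\{gw\}$ & $g$ replaces $w$ by $v$ & $g$: $1\to2$;\ \ $v$: $0\to1$\\
$\{gw,fv\}$ & $f$ dismisses $v$ & $f$: $-3\to-2$\\
$\{gv\}$ & $f$ hires $w$ & $f$: $-2\to-1$;\ \ $w$: $0\to2$\\
$\{gv,fw\}$ & $f$ adds $v$ & $f$: $-1\to0$;\ \ $v$: $1\to2$
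\end{tabular}
\end{center}
No matching is stable under any system of conjectures. The same is true when a
firm must block with its whole workforce, since in the last row $w$ also gains,
from $2$ to $3$. The wish to keep its rival vacant turns the two workers into
complements for $f$.
\end{example}

\section{Discussion}

Conjecture-rationalizable stability is defined through reasoning about all
matchings, yet it can be reached by agents who remember one matching per
position. We close with the limits of the results.

\medskip\noindent\textbf{What is learned.}
The process yields rationalizable conjectures, but it need not reveal all of
$\CC^\infty$. In Example~\ref{ex:verona}, let Valentine expect $P$ and Proteus
expect $O$ from staying single. Both phases preserve this profile, and the
market stays at $P$. Also, the trial phase requires that residual markets can be
simulated or tried out, and Theorem~\ref{thm:main} bounds the number of unstable
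periods but not the date of the last one.

\medskip\noindent\textbf{Open questions.}
We have not determined the number of comparisons needed to find a member of
$\Sinf$. It lies between $\Omega(n^3)$ and $O(n^5\log n)$. For many-to-many
markets, Example~\ref{ex:additive} shows that some restriction beyond ordinary
substitutability is needed, but we do not know whether the domain in
Theorem~\ref{thm:many} is maximal.

\section*{Appendix}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
We use three lemmas. Fix a solvable game and a run of the process.

\begin{lemma}\label{lem:depth}
The operator $U$ is monotone. The systems $\CC^t$ are non-degenerate and
decreasing, and $\CC^\infty=\CC^{L+1}=U(\CC^\infty)$.
\end{lemma}

\begin{proof}
If $\CC\subseteq\CC'$, then $y\beats_k^{\CC'}x$ implies $y\beats_k^{\CC}x$.
Hence $U(\CC)\subseteq U(\CC')$. Since $\CC^1\subseteq\CC^0$, the sequence
decreases. If $\CC^t$ is non-degenerate, it contains a profile $c$. Then
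$\CC^{t+1}\supseteq U(c)$ is non-degenerate by solvability.

Let $R^t=\{(k,y,x):y\beats_k^{\CC^t}x\}$. These sets increase with $t$. By
non-degeneracy, $(k,y,x)\in R^t$ implies $x\ne y$ and $(k,x,y)\notin R^t$. If
$(k,y,x)\in R^t\setminus R^0$, then every profile in $\CC^t$ makes $k$ rank $y$
strictly above $x$, while some other profile does not. So $(k,\{x,y\})$ is an
open comparison, and $|R^t\setminus R^0|\le L$ for all $t$. It follows that
$R^t=R^{t+1}$ for some $t\le L$. Since $R^t$ determines $\CC^{t+1}$, we get
$\CC^{t+2}=\CC^{t+1}$, and the sequence is constant from then on.
\end{proof}

\begin{lemma}\label{lem:rat}
For every $t\ge1$, $c^t\subseteq\CC^\infty$.
\end{lemma}

\begin{proof}
If $c\subseteq\CC^r$, then $U(c)\subseteq\CC^{r+1}$. The profile after $r$
rounds of trials therefore lies in $\CC^r$, and $c^1\subseteq\CC^\infty$ by
Lemma~\ref{lem:depth}. Suppose $c^t\subseteq\CC^\infty$. Since $\mu^t$ clears
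$c^t$ and $D_{-i}(\mu^t)\subseteq D(\mu^t)$, for every $i$ we have
\[
\mu^t\in U(c^t)(i,\mu^t(i))\subseteq U(\CC^\infty)(i,\mu^t(i))
=\CC^\infty(i,\mu^t(i)).
\]
Thus $c^{t+1}\subseteq\CC^\infty$.
\end{proof}

\begin{lemma}\label{lem:count}
For every $T$, there are at most $L$ periods $t\le T$ for which $\mu^t$ is not
$c^{T+1}$-stable.
\end{lemma}

\begin{proof}
Let $t$ be such a period, and let $d\in D(\mu^t)$ be a deviation that
$c^{T+1}$-blocks $\mu^t$. Since $\mu^t$ clears $c^t$, there is $k\in N(d)$ such
that, with $x=\mu^t(k)$ and $y=d_k$,
\begin{equation}\label{eq:before}
c^t(k,x)\succsim_k c^t(k,y).
\end{equation}
Each conjecture of $k$ becomes weakly worse for her over time, and
$\mu^t\succsim_k c^{t+1}(k,x)$ by the updating rule. Hence
\begin{equation}\label{eq:after}
c^s(k,y)\succsim_k c^{T+1}(k,y)\succ_k\mu^t\succsim_k c^s(k,x)
\qquad\text{for }t<s\le T+1 .
\end{equation}
By \eqref{eq:before} and \eqref{eq:after}, $(k,\{x,y\})$ is an open comparison.
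Assign period $t$ to it.

Suppose that a later period $t'\le T$ is assigned to the same comparison. At
$s=T+1$, \eqref{eq:after} identifies $y$ as the position that $c^{T+1}$ ranks
higher. So $x$ and $y$ play the same roles for $t'$ as for $t$. Then
\eqref{eq:before} for $t'$ contradicts \eqref{eq:after} for $t$ at $s=t'$. The
assignment is therefore injective.
\end{proof}

Lemma~\ref{lem:depth} gives $\CC^\infty=\CC^{L+1}$, and Lemma~\ref{lem:rat} is
part~1. Since $c^{T+1}\subseteq\CC^\infty$, a deviation that $\CC^\infty$-blocks
a matching also $c^{T+1}$-blocks it. So every $c^{T+1}$-stable matching is in
$\Sinf$. Lemma~\ref{lem:count} now gives part~3, and hence $\Sinf\ne\emptyset$.
Since $T$ is arbitrary, it also gives part~2.

For part~4, each change of a conjecture makes it strictly worse for its holder,
so $c^t$ is eventually constant. From then on $\mu^t$ clears $c^{t+1}$ and is
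retained. This matching occurs infinitely often, so it is in $\Sinf$ by part~2.
\hfill$\blacksquare$

\medskip\noindent\textbf{Proof of Proposition~\ref{prop:rest}.}
Suppose $\mu$ clears $c\subseteq\CC^\infty$ and leaves it unchanged. Then
$\mu\succsim_k c(k,\mu(k))$ for all $k$. A deviation $d$ that
$\CC^\infty$-blocks $\mu$ would satisfy
$c(k,d_k)\succ_k\mu\succsim_k c(k,\mu(k))$ for all $k\in N(d)$, contrary to
clearing.

Conversely, let $\mu\in\Sinf$. As in Proposition~3 of NSS, we show by induction
that $\mu\in\CC^t(i,\mu(i))$ for all $i$ and $t$. This is clear for $t=0$.
Suppose it holds for $t$, and that some $d\in D_{-i}(\mu)$ satisfies
$d_k\beats_k^{\CC^t}\mu(k)$ for all $k\in N(d)$. Then $\nu\succ_k\mu$ for all
$k\in N(d)$ and $\nu\in\CC^\infty(k,d_k)\subseteq\CC^t(k,d_k)$, contrary to
$\mu\in\Sinf$. This completes the induction.

Set $c(i,\mu(i))=\mu$. For $x\ne\mu(i)$, let $c(i,x)$ be a worst element of
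$\CC^\infty(i,x)$ for $i$. Then $c\subseteq\CC^\infty$, and realizing $\mu$
leaves $c$ unchanged. If some $d\in D(\mu)$ had $c(k,d_k)\succ_k\mu$ for all
$k\in N(d)$, each $d_k$ would differ from $\mu(k)$, and $d$ would
$\CC^\infty$-block $\mu$. So $\mu$ clears $c$. \hfill$\blacksquare$

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:poly}.}
Let $T=n^3+n^2+1>L$. Start from the profile in which everyone outside the
contemplated pair is single. Run $T$ rounds of trials and $T$ market periods. In
each round or period, sort every agent's positions by her current conjectures,
breaking ties arbitrarily. This takes $O(n^2\log n)$ comparisons. A round of
trials then requires $O(n^2)$ runs of deferred acceptance, at $O(n^2)$
operations each. A market period requires one run, and at most $2n$ comparisons
for the update.

Finally, test $\mu^1,\dots,\mu^T$ for $c^{T+1}$-stability, at $O(n^2)$
comparisons each, and return one that passes. By part~3 of
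Theorem~\ref{thm:main}, one does, and it belongs to $\Sinf$. Adding up gives the
stated bounds. \hfill$\blacksquare$

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:cubic}.}
In both games,
\[
A=\{a_1,\dots,a_m,z_1,\dots,z_{2m}\},\qquad
B=\{b_1,\dots,b_{2m},y_1,\dots,y_m\}.
\]
The agents $z_l$ and $y_p$ are indifferent among all matchings. Each $b_l$ has
utility $1$ if matched and $0$ if single. Each $a_p$ has utility $0$ if single,
$3m$ if matched to any $y_q$, and a utility in $[1,2m]$, specified below, if
matched to some $b_l$. Call an agent \emph{satisfied} at a matching if her
position guarantees her highest utility. Under a non-degenerate system, a
satisfied agent cannot take part in a deviation that blocks, dominates or
prevents clearing. Moreover, nobody ever gains by becoming single.

For $p,j\in\{1,\dots,m\}$ and $k\in\{m+1,\dots,2m\}$, let $\lambda(p,j,k)$
consist of the pairs $(a_p,b_j)$, $(a_q,y_q)$ for $q\ne p$, and $(z_l,b_l)$ for
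$l\ne j,k$. Its only unsatisfied agents are $a_p$ and the single agent $b_k$.

\smallskip\noindent\textbf{[1]}
List the $m^3$ triples as $(p_s,j_s,k_s)$, $s=1,\dots,m^3$, so that $j_s$ is
nondecreasing and consecutive triples differ in both $p$ and $k$. To do so, run
through $(j,h,p)\in\{1,\dots,m\}^3$ lexicographically and take
$k\equiv p+h\pmod m$. At each step $p$ increases by $1$ and $k$ by $1$ or $2$,
modulo $m\ge3$.

Write $\lambda_s=\lambda(p_s,j_s,k_s)$. For $s\ge2$, obtain $\nu_s$ from
$\lambda_{s-1}$ by matching $a_{p_s}$ with $b_{k_s}$ and leaving their former
partners single. In $\nu_s$, the only single $b_l$ is $b_{k_{s-1}}$, and the
only pair $(a_p,b_j)$ with $j\le m$ is $(a_{p_{s-1}},b_{j_{s-1}})$. So the
$\nu_s$ are distinct. Let $a_p$ have utility $l$ when matched to $b_l$, except
that $a_{p_s}$ has utility $j_s$ at $\nu_s$ for each $s\ge2$.

Let $E(s,t)$ be the statement that every conjecture in
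$\CC^t(a_{p_s},b_{k_s})$ gives $a_{p_s}$ more than $j_s$. Since his utility with
$b_{j_s}$ is always $j_s$, this says that
$b_{k_s}\beats^{\CC^t}_{a_{p_s}}b_{j_s}$. We record two facts.
\begin{itemize}
\item[(a)] The matchings in $\MM(a_{p_s},b_{k_s})$ that give $a_{p_s}$ at most
$j_s$ are the $\nu_r$ with $2\le r\le s$ and $(p_r,k_r)=(p_s,k_s)$. They include
$\nu_s$ when $s\ge2$.
\item[(b)] For $r\ge2$, $\nu_r\in\CC^{t+1}(a_{p_r},b_{k_r})$ if and only if
$E(r-1,t)$ fails. Indeed, the only unsatisfied agents in the residual market are
$a_{p_{r-1}}$ and $b_{k_{r-1}}$, and the latter always gains by marrying.
\end{itemize}
We claim that $E(s,t)$ holds if and only if $s\le t+1$. For $t=0$ this follows
from (a). If it is true for $t$, then by (b), $\nu_r$ belongs to
$\CC^{t+1}(a_{p_r},b_{k_r})$ exactly when $r\ge t+3$. By (a), $E(s,t+1)$ then
holds exactly when $s\le t+2$. This proves the claim.

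The matching $\lambda_s$ is $\CC^t$-blocked if and only if $E(s,t)$ holds. Thus
$\lambda_{m^3}$ is $\CC^{m^3-2}$-stable. It is $\CC^{m^3-1}$-blocked, and hence
$\CC^\infty$-blocked.

\smallskip\noindent\textbf{[2]}
For $k>m$, let $a_p$ have utility $k$ when matched to $b_k$. For $j\le m$, let
him have utility $2m$ when matched to $b_j$, except that he has utility $k-1$ at
$\lambda(p,j,k)$. Each $\lambda(p,j,k)$ is blocked by $(a_p,b_k)$ under every
system of conjectures.

In each round of trials, and for each $j\le m$, let the new conjecture of $a_p$
at $b_j$ consist of the pairs $(a_p,b_j)$, $(a_q,y_q)$ for $q\ne p$, and
$(z_l,b_l)$ for $l\ne j$. This is permitted because all other agents are
satisfied. So $c^1(a_p,b_j)$ has utility $2m$.

In the market phase, take the pairs $(p,j)$ one after another, and realize
$\lambda(p,j,k)$ for $k=2m,2m-1,\dots,m+1$. When the turn of $\lambda(p,j,k)$
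comes, the conjecture of $a_p$ at $b_j$ has utility $k$, as does his conjecture
at $b_k$. So $\lambda(p,j,k)$ clears the current profile, and the update lowers
the former utility to $k-1$. This gives $m^3$ unstable periods.
\hfill$\blacksquare$

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:lower}.}
Let the algorithm make at most $Q$ comparisons.

\smallskip\noindent\textbf{[1]}
Consider the $(n!)^2$ sequences $(e_1,\dots,e_n)$ of disjoint pairs in
$A\times B$. Each defines a game in which a member of $e_s$ has utility $1$ at
the matchings containing $e_1,\dots,e_s$, and utility $0$ at all others.

We claim that every rationalizable conjecture of the pair $e_s$ contains
$e_1,\dots,e_s$. Suppose this holds for all $r<s$. Under $\CC^\infty$, each
member of such a pair $e_r$ gets $1$ from forming $e_r$ and $0$ from any other
position. So a conjecture of $e_s$ that omits $e_r$ is $\CC^\infty$-dominated,
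and the claim follows from $\CC^\infty=U(\CC^\infty)$. Hence $e_s$ blocks every
matching that omits it, and the only member of $\Sinf$ is $\{e_1,\dots,e_n\}$.

Fix the random choices so that the algorithm succeeds on at least half of these
games. Simulate each comparison by two \emph{queries} $(i,\mu)$, each returning
$i$'s utility at $\mu$. At the end, query every member of $A$ at the output.
This makes at most $q=2Q+n$ queries.

We encode each successful game. Maintain a revealed prefix $e_1,\dots,e_r$,
initially empty. A query $(i,\mu)$ is a \emph{discovery} if it returns $1$ and
$i\in e_s$ with $s>r$. In that case extend the prefix to $e_s$, and call
$\ell=s-r$ the length of the discovery. All new pairs belong to $\mu$, and the
last is the one containing $i$. So there are at most $n^{\ell-1}$ possibilities
for the extension. The answer to any other query can be computed from the
prefix, and is $0$ if $i$ is outside it. In a successful run the prefix
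eventually has length $n$, because of the final queries. The game is therefore
determined by the dates, lengths and extensions of the discoveries. Summing over
their number $h$, we obtain
\[
\tfrac12(n!)^2\le\sum_{h=1}^n\binom qh\binom{n-1}{h-1}n^{n-h}
\le \mathrm e^n\sum_{h=0}^n\binom nh\Bigl(\frac qn\Bigr)^h n^{n-h}
=\mathrm e^n\Bigl(\frac qn+n\Bigr)^n,
\]
where we used $\binom qh\le(q/n)^h\,n^h/h!\le(q/n)^h\mathrm e^n$. Since
$n!\ge(n/\mathrm e)^n$, it follows that $q\ge n^3/(2\mathrm e^3)-n^2$.

\smallskip\noindent\textbf{[2]}
Fix $a\in A$ and a matching $\mu$ in which $a$ is married. Let everyone else be
indifferent among all matchings, so that all conjectures of $a$ are
rationalizable. In the base game, $a$ has utility $1$ when single and $0$ when
married, so $\mu\notin\Sinf$. For $\nu\in\MM(a,a)$, the game $\Gamma_\nu$
differs only in that $a$ has utility $0$ at $\nu$. In $\Gamma_\nu$ we have
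$\mu\in\Sinf$.

Since $|\MM(a,a)|\ge n!$, some $\nu$ appears in a comparison with probability at
most $2Q/n!$ when the algorithm runs on the base game. Unless it appears, the
run on $\Gamma_\nu$ is identical. The acceptance probabilities must differ by at
least $1/3$, so $Q\ge n!/6$.

\smallskip\noindent\textbf{[3]}
Choose a perfect matching $\nu$ uniformly at random. Let $a$ have utility $1$ at
$\nu$ and $0$ elsewhere, and let everyone else be indifferent. Only $\nu$ is
Pareto efficient. The algorithm can succeed only if $\nu$ is among the at most
$2Q+1$ matchings that it compares or outputs when every answer is indifference.
Thus $2Q+1\ge\frac23n!$. \hfill$\blacksquare$

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:normal}.}
Theorem~\ref{thm:main} gives $(2)\Rightarrow(3)$.

\smallskip\noindent$(1)\Rightarrow(2)$.
We use the following theorem of \citet{BG}. Orient each edge of a perfect graph
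in one or both directions, so that every clique has a vertex receiving an arc
from all its other vertices. Then there is a \emph{kernel}, that is, an
independent set that receives an arc from every vertex outside it.

Fix a profile $c$ and a set $N'\subseteq N$. The intersection graph of the
members of $\KK$ contained in $N'$ is perfect. For distinct $K,K'$, draw an arc
$K\to K'$ if $c(k,K')\succsim_k c(k,K)$ for some $k\in K\cap K'$. Every edge is
oriented. The coalitions of a clique have a common member, and her favorite
among them receives an arc from all the others. So a kernel exists.

The coalitions of the kernel are disjoint. They cover $N'$, since each singleton
belongs to the kernel or meets one of its members. Every coalition outside the
kernel has a member who ranks her coalition in the kernel at least as high.
Taking $N'=N$ gives a matching that clears $c$. Taking $N'=N\setminus K$ and
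adding $K$ gives an element of $U(c)(i,K)$ for each $i\in K$.

\smallskip\noindent$(3)\Rightarrow(1)$.
Suppose $\KK$ is not normal. We first find distinct coalitions $K_1,\dots,K_r$,
indexed modulo $r$, with no member common to all and no singleton among them,
such that:
\begin{itemize}
\item[($*$)] for every pairwise disjoint subfamily $\mathcal J$ of them, some
$K_l\notin\mathcal J$ meets no member of $\mathcal J$ except possibly $K_{l-1}$.
\end{itemize}
If some pairwise intersecting subfamily has no common member, list it in any
order. It contains no singleton. Each $\mathcal J$ is contained in some
$\{K_j\}$, and $l=j+1$ works.

Otherwise the intersection graph is not perfect. By the strong perfect graph
theorem \citep{CRST}, it has an induced subgraph that is a cycle of odd length
$r\ge5$ or the complement of one. In either case every vertex has two
nonadjacent neighbors, so there is no singleton and no common member. For a
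cycle, list the coalitions in cyclic order. Since $r$ is odd, two consecutive
ones $K_l,K_{l+1}$ lie outside $\mathcal J$, and this $l$ works. For the
complement of a cycle, label the coalitions so that $H_j$ is disjoint from
exactly $H_{j-1}$ and $H_{j+1}$, and put $K_j=H_{2j}$. Each $\mathcal J$ is
contained in some $\{H_j,H_{j+1}\}$. The coalition $H_{j+2}$ is disjoint from
$H_{j+1}$, and its predecessor in the new order is $H_j$. This proves ($*$).

Define preferences without externalities. Each agent ranks first the listed
coalitions containing her, with $K_j$ strictly above $K_{j-1}$ whenever she
belongs to both. This is possible because she is absent from at least one of
them. Being alone comes next, and all other coalitions come last. A matching
that uses an unlisted coalition with more than one member is blocked by a
singleton. Every other matching is blocked by the coalition $K_l$ given by
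($*$). So $\Sinf=\emptyset$. \hfill$\blacksquare$

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:many}.}
By \citet{Roth}, every many-to-many market with strict substitutable rankings
has a pairwise stable matching. This is a matching $\mu$ with
$\mathrm{Ch}_i(\mu(i))=\mu(i)$ for all $i$, in which no unlinked pair $(a,b)$
satisfies both $b\in\mathrm{Ch}_a(\mu(a)\cup\{b\})$ and
$a\in\mathrm{Ch}_b(\mu(b)\cup\{a\})$.

Fix a profile $c$, break ties so that the induced rankings are substitutable,
and let $\mu$ be pairwise stable. No agent $i$ ranks a subset of $\mu(i)$ above
$\mu(i)$. Suppose that $a$ and $b$ both rank their positions in a pair deviation
strictly above their current ones. Then they are unlinked. Moreover,
$\mathrm{Ch}_a(\mu(a)\cup\{b\})$ is ranked above $\mu(a)$, so it contains $b$.
The same argument applies to $b$, which contradicts pairwise stability. Hence
$\mu$ clears $c$.

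Now fix $i$ and $x\in\PP_i$. Link $i$ to the members of $x$, and give these
agents no other link. Substitutability is preserved when agents are removed, so
the market on $N\setminus(\{i\}\cup x)$ has a pairwise stable matching. By the
preceding argument, the combined matching belongs to $U(c)(i,x)$. The game is
therefore solvable. \hfill$\blacksquare$

\end{document}
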